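# Murphy's law for deformations of finite tensor and bitensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane and Yetter classified first-order deformations of tensor and bitensor categories by a third cohomology group. We determine which deformation spaces occur when all orders are taken into account. Up to smooth factors, they are exactly the singularities of schemes of finite type. Every such singularity occurs for the representation category of a finite-dimensional pointed Hopf algebra with one fixed group of group-like elements. The proof rests on an exact computation of the universal deformation ring for a family of Hopf algebras.

## 1. Introduction

Throughout, $k$ is algebraically closed of characteristic $\neq2$. The letter $R$ denotes an Artinian local $k$-algebra with residue field $k$ and maximal ideal $\mathfrak m$. An element or map defined over $R$ is *small* if it is congruent to the identity modulo $\mathfrak m$.

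Following Crane and Yetter [CY], a deformation of a tensor category $\mathcal C$ over $R$ is a lift of its associator to $R$ satisfying the pentagon axiom. The category and the tensor product functor are only extended by scalars. Two deformations are equivalent if they are related by a small monoidal structure on the identity functor. Unit constraints can be ignored, since they always lift, uniquely up to equivalence [EGNO, §2.2].

For a bitensor category one deforms the associator, the coassociator and the coherer together (see §7). In both cases $\mathrm{Def}_{\mathcal C}(R)$ denotes the set of equivalence classes. A complete local ring pro-representing $\mathrm{Def}_{\mathcal C}$ is called the *universal deformation ring*.

### Previous results

The main theorems of [CY] (Theorems 2.2 and 3.4) identify the tangent space $\mathrm{Def}_{\mathcal C}(k[\epsilon]/\epsilon^2)$ with a third cohomology group. The complex for tensor categories was found independently by Davydov [Da]. The principal later results are as follows.

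* Fusion categories in characteristic zero have no nontrivial deformations. This is Ocneanu rigidity [ENO].
* Obstruction theory was developed by Yetter [Ye]. Batanin and Davydov [BD] constructed an $E_3$-structure on the complex, whose bracket controls the first obstruction. They showed that the bracket vanishes for representations of Lie algebras in characteristic zero, and gave a nonzero example in positive characteristic.
* For finite tensor categories the cohomology is a relative Ext group [GHS, FGS1]. This gives $H^3=0$ for Taft algebras and bosonized exterior algebras, and $\dim H^3=3$, $H^4=0$ for $\bar U_{\mathbf i}(\mathfrak{sl}_2)$. The method was extended to braidings [FGS2] and module categories [FGSW].
* Larger deformation problems, in which the underlying category also varies, are studied in [PS, PT, Ch].

These results do not determine which deformation rings occur. I know of no earlier example of an obstructed deformation of the associator of a finite tensor category in characteristic zero.

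### New results

**Theorem A.** Fix an odd prime $p\ne\operatorname{char}k$. Let $X$ be a $k$-scheme of finite type and $x\in X$ a closed point.

1. There is a finite-dimensional pointed Hopf algebra $H$, with group of group-like elements $(\mathbb Z/p)^8\times\mathbb Z/2$, such that $\operatorname{Rep}H$ has universal deformation ring $\widehat{\mathcal O}_{X,x}[[t_1,\dots,t_r]]$ for some $r\geq 0$.
2. There is a finite biunital bitensor category with the same universal deformation ring.
3. Conversely, the deformation functor of every finite tensor or bitensor category has a versal ring which is the completed local ring of a $k$-scheme of finite type.

**Corollary.** For every $N\ge1$ there is a finite tensor category over $\mathbb C$ for which every first-order deformation extends to order $N$, but some first-order deformation does not extend to order $N+1$. The same holds for finite biunital bitensor categories.

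To see this, take $X=\operatorname{Spec}\mathbb C[s]/(s^{N+1})$. Crane and Yetter [CY, §4] recall the question whether, for bialgebras, vanishing of the second-order obstruction guarantees extension to all orders. The corollary answers the corresponding question for tensor and bitensor categories in the negative.

Theorem A rests on an exact computation. Let $G$ be a finite abelian group of order invertible in $k$, with identity $e$ and character group $\widehat G$. Let $V$ be a $G$-module with a basis $x_1,\dots,x_n$ of weights $\chi_1,\dots,\chi_n$. Assume
$$\chi_i\chi_j\neq1\quad\text{for all }i,j.\tag{$*$}$$
For a symmetric bilinear form $b$ on $V$, let $H_b$ be generated by the group-like elements $\widehat G\times\langle u\rangle$, where $u^2=1$, and by the $x_i$. The group $\widehat G$ is central, and
$$ux_i=-x_iu,\qquad x_ix_j+x_jx_i=2b(x_i,x_j)(1-\chi_i\chi_j),\qquad \Delta x_i=x_i\otimes1+u\chi_i\otimes x_i .$$
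This is a pointed Hopf algebra of dimension $2^{n+1}|G|$. Put
$$q_g(v,w)=b(v,w)-b(gv,gw),\qquad K_g=\operatorname{rad}q_g .$$
Give $W=V\oplus V^*$ the $G$-invariant symplectic form $\omega((v,f),(v',f'))=f'(v)-f(v')$. Define the affine scheme
$$Y_b=\{\iota\in\operatorname{Hom}(V,W):\ \iota^*\omega=0,\ \ \iota(gv)=g\iota(v)\text{ for all }g\in G,\ v\in K_g\}.$$
It contains the point $\iota_b:v\mapsto(v,b(v,\cdot))$. The group $L=GL(V)^G$ acts on $W$, and hence on $Y_b$.

**Theorem B.** Naturally in $R$,
$$\mathrm{Def}_{\operatorname{Rep}H_b}(R)\cong\{\iota\in Y_b(R):\iota\equiv\iota_b \bmod \mathfrak m\}\big/\{\text{small }\gamma\in L(R)\}.$$
This functor is pro-represented by a ring $R_b$, and $R_b[[t_1,\dots,t_d]]\cong\widehat{\mathcal O}_{Y_b,\iota_b}$, where $d=\dim L$.

In §5 we use this to exhibit a Hopf algebra of dimension $960$ whose representation category has universal deformation ring
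$$\mathbb C[[s_1,\dots,s_4,t_1,\dots,t_7]]/(s_1s_4,\ s_2s_3).$$

**Sources of ideas.** The $H_b$ are known liftings of quantum linear spaces [AS, BDG]. Their decomposition into Clifford algebras is as in Etingof–Gelaki [EG]. The use of Lagrangian subspaces of $V\oplus V^*$ was suggested by Bontea–Nikshych [BN]. The formulation of Murphy's law is Vakil's [Va]. The encoding in Lemma 6 is in the spirit of Reineke [Re].

## 2. Associators and twists

We recall Drinfeld's twisting formalism [Dr]. Let $B$ be a finite-dimensional Hopf algebra or Hopf superalgebra. In the super case, tensor products of algebras carry the Koszul sign, and the elements $\Phi,J,t$ below are even.

Given a coproduct $\Delta$, define maps $B^{\otimes m}\to B^{\otimes(m+1)}$ by $d_0a=1\otimes a$, $d_{m+1}a=a\otimes1$, and $d_i=\Delta$ applied in slot $i$ for $1\le i\le m$. Write $d=\sum(-1)^id_i$ for the undeformed coproduct.

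A *pair* $(\Delta,\Phi)$ on $B_R$ consists of an algebra map $\Delta$ lifting the coproduct and a small $\Phi\in B_R^{\otimes3}$, such that
$$(1\otimes\Delta)\Delta=\Phi\,[(\Delta\otimes1)\Delta]\,\Phi^{-1},\qquad d_0\Phi\,d_2\Phi\,d_4\Phi=d_3\Phi\,d_1\Phi .$$
Its *twist* by a small $J\in B_R^{\otimes2}$ is the pair
$$(\Delta,\Phi)^J=\big(\Delta^J,\ d_0J\,d_2J\,\Phi\,(d_3J\,d_1J)^{-1}\big),\qquad \Delta^J=J\Delta J^{-1}.$$
The following facts follow directly from these formulas.

* **(T1)** Twisting by $J$ and then by $J'$ is twisting by $J'J$.
* **(T2)** For small $t\in B_R$, twisting by $(t\otimes t)\Delta(t)^{-1}$ is transport of the pair along $\operatorname{Ad}t$.
* **(T3)** Let $\psi,\eta,\xi$ have coefficients in $\mathfrak m^r$ with $r\ge1$, and work modulo $\mathfrak m^{r+1}$. Adding $\psi$ to $\Phi$ adds $d\psi$ to the difference of the two sides of the pentagon. Adding $\eta$ to $J$ adds $d\eta$ to the twisted associator. For $t=1+\xi$ we have $(t\otimes t)\Delta(t)^{-1}\equiv1+d\xi$.

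Several proofs below are inductions that improve a congruence modulo $\mathfrak m^r$ to one modulo $\mathfrak m^{r+1}$. They terminate because $\mathfrak m$ is nilpotent.

Let $C^m(B)$ be the space of (even) elements of $B^{\otimes m}$ commuting with the image of the iterated coproduct. Let $\mathrm{Def}_B(R)$ be the set of pairs with undeformed $\Delta$, modulo twisting. The associators of such pairs lie in $C^3(B)_R$, and a twist between two of them lies in $C^2(B)_R$.

For an ordinary Hopf algebra $H$, the space $C^m(H)$ consists of the natural endomorphisms of the $m$-fold tensor product functor on $\operatorname{Rep}H$. Hence $\mathrm{Def}_H=\mathrm{Def}_{\operatorname{Rep}H}$.

The *bosonization* of a Hopf superalgebra $A$ is $H=A\rtimes\langle u\rangle$. Here $u$ is group-like of order two and acts by parity, and $\Delta_H(a)=\sum a_{(1)}u^{|a_{(2)}|}\otimes a_{(2)}$.

**Lemma 1.** $\mathrm{Def}_A\cong\mathrm{Def}_H$.

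*Proof.* Embed the algebra $A^{\otimes m}$ in $H^{\otimes m}$ by
$$a_1\otimes\dots\otimes a_m\mapsto a_1u^{|a_2|+\dots+|a_m|}\otimes a_2u^{|a_3|+\dots+|a_m|}\otimes\dots\otimes a_m .$$
On even elements this commutes with all the $d_i$. We have
$$H^{\otimes m}=\bigoplus_{w\in\{0,1\}^m}A^{\otimes m}\,(u^{w_1}\otimes\dots\otimes u^{w_m}).$$
Each summand is an $A^{\otimes m}$-bimodule and is stable under conjugation by $u^{\otimes m}$. Therefore $C^m(H)=\bigoplus_wC^m_w$, and the summand with $w=0$ is $C^m(A)$. The maps $d_i$ either add a zero at one end of $w$ or double a letter. So $N^m=\bigoplus_{w\ne0}C^m_w$ is a complementary subcomplex.

We claim that $N$ is acyclic. Let $\sigma_j$ be the counit in slot $j$. If $w\neq0$ begins with exactly $j$ zeros, define $h=(-1)^j\sigma_j$ on $C_w^m$, with $h=0$ if $j=0$. The map $d_i$ produces $j+1$ initial zeros for $i\le j$, and $j$ initial zeros for $i>j$. We have
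$$\sigma_{j+1}d_i=d_i\sigma_j\ \ (i<j),\qquad\sigma_{j+1}d_j=1,\qquad\sigma_jd_i=d_{i-1}\sigma_j\ \ (i>j\geq1).$$
These identities give $hd+dh=-1$, proving the claim.

*Surjectivity.* Write an associator for $H$ as $\Phi_0+\psi$, with $\Phi_0\in C^3(A)_R$ and $\psi\in N^3\otimes\mathfrak m^r$. The $N$-component of the pentagon gives $d\psi\equiv0$ modulo $\mathfrak m^{r+1}$. Thus $\psi\equiv d\eta$ with $\eta\in N^2\otimes\mathfrak m^r$. Twisting by $1-\eta$ increases $r$.

*Injectivity.* Suppose two associators for $A$ are related by $F=F_0+\eta$, with $F_0\in C^2(A)_R$ and $\eta\in N^2\otimes\mathfrak m^r$. By (T3), $d\eta\equiv0$, so $\eta\equiv d\xi$ with $\xi\in N^1\otimes\mathfrak m^r$. The element $t=1-\xi$ is central. By (T2), $F(t\otimes t)\Delta(t)^{-1}$ relates the same two associators, and it has a larger $r$. ∎

## 3. Clifford algebras

The Hopf algebra $H_b$ is the bosonization of the Hopf superalgebra $A=A_b$ generated by the even central group $\widehat G$ and the odd elements $x_i$. The anticommutation relations are the same as in $H_b$, and
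$$\Delta x_i=x_i\otimes1+\chi_i\otimes x_i .$$
Identifying $k\widehat G$ with the functions on $G$ gives
$$A=\prod_{g\in G}A_g,\qquad A_g=\mathrm{Cl}(V,q_g),\qquad A_e=\Lambda V .$$
The component $\Delta_{g,h}:A_{gh}\to A_g\otimes A_h=\mathrm{Cl}(V\oplus V,q_g\oplus q_h)$ is induced by the isometric embedding $v\mapsto(v,gv)$.

All of this also makes sense for a symmetric form $b'$ over $R$. The ordered monomials $\chi x_S$, for $\chi\in\widehat G$ and $S\subset\{1,\dots,n\}$, form a basis. In this basis the structure constants of $\Delta$ do not depend on the form.

For $\chi\in\widehat G$, let $\Omega_\chi$ be the complex with terms $A^{\otimes m}$ and differential $d$, except that $d_0a$ is replaced by $\chi\otimes a$.

**Lemma 2.** $H^m(\Omega_\chi)$ is the weight space $(S^mV)_\chi$ of the ordinary symmetric power, and it has parity $m \bmod 2$. In particular $H^2(\Omega_1)=0$, and the odd $1$-cocycles of $\Omega_\chi$ are exactly the elements of $V_\chi$.

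*Proof.* Grade the coalgebra $A$ by $|S|$. Its dual is the skew group algebra $\Lambda(V^*)\rtimes G$. The complex $\Omega_\chi$ is the bar complex computing Ext between the two one-dimensional modules given by $1$ and $\chi$. As $|G|$ is invertible, this is the $\chi$-weight space of $\operatorname{Ext}_{\Lambda V^*}(k,k)$.

By the Koszul resolution, $\operatorname{Ext}^m_{\Lambda V^*}(k,k)=S^mV$, in internal degree $m$. The last two assertions follow from $(*)$ and the fact that all $1$-coboundaries are even. ∎

**Lemma 3.** Let $(U,q)$ be a quadratic space over $k$ with radical $K$.

(a) A small superalgebra automorphism of $\mathrm{Cl}(U)_R$ fixing $K$ pointwise is conjugation by a small even element.

(b) Let $E\subset U$ be a subspace. Let $i':E_R\to U_R$ be an isometry which is congruent to the inclusion and equal to it on $E\cap K$. Then $i'(v)=JvJ^{-1}$ for a small even $J\in\mathrm{Cl}(U)_R$.

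*Proof.* (a) Write $U=U_0\oplus K$. If the automorphism is the identity modulo $\mathfrak m^r$, then modulo $\mathfrak m^{r+1}$ it is $1+D$, where $D$ is an even derivation killing $K$. The algebra $\mathrm{Cl}(U_0)$ is separable, so $D=[a,\cdot]$ on $\mathrm{Cl}(U_0)$ for some $a$. We may replace $a$ by its even part. Even elements commute with $K$, so $D=[a,\cdot]$ everywhere. Compose with $\operatorname{Ad}(1-a)$ and continue.

(b) For $y,z\in U$ put $D_{y,z}(w)=q(z,w)y-q(y,w)z=\frac12[yz,w]$. For $c\in\mathfrak m^r$ let $s=1+cyz$ and $\bar s=1+czy$. Then $s\bar s$ is a scalar unit, and for $w\in U$,
$$sw\bar s=w+c(yzw+wzy)+c^2yzwzy\in U_R .$$
So $\operatorname{Ad}s$ is an isometry of $U_R$. It fixes $K$ and is congruent to $1+2cD_{y,z}$ modulo $\mathfrak m^{r+1}$.

By induction it therefore suffices to prove a linear statement. Let $\xi:E\to U$ vanish on $E\cap K$ and satisfy $q(\xi v,w)=-q(v,\xi w)$. We must write $\xi$ as a linear combination of the $D_{y,z}|_E$.

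Choose a basis $(v_j)$ of a complement of $E\cap K$ in $E$, and elements $z_j\in U$ with $q(z_j,v_l)=\delta_{jl}$. The matrix $c_{jl}=q(\xi v_j,v_l)$ is skew. Evaluating on each $v_l$ and on $E\cap K$ shows that
$$\xi=\sum_jD_{\xi v_j,z_j}+\tfrac12\sum_{j,l}c_{jl}D_{z_j,z_l}\quad\text{on }E.\qquad∎$$

## 4. Proof of Theorem B

By Lemma 1 it suffices to compute $\mathrm{Def}_A$.

Let $\iota:V_R\to W_R$ have invertible $V$-component $\varphi$. Then $\iota^*\omega=0$ if and only if $\iota=\iota_{b'}\varphi$ for a symmetric form $b'$. Write $q'_g$ for the forms associated with $b'$. Note that $v\in\operatorname{rad}q_g'$ if and only if $\iota_{b'}(gv)=g\iota_{b'}(v)$. Hence $\iota_{b'}\varphi\in Y_b(R)$ if and only if
$$\varphi(v)\in\operatorname{rad}q'_g\quad\text{and}\quad\varphi(gv)=g\varphi(v)\qquad(g\in G,\ v\in K_g).\tag{1}$$

A *marking* is a triple $(b',\theta,J)$ consisting of

* a symmetric form $b'$ on $V_R$ lifting $b$,
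* a small superalgebra isomorphism $\theta:A_R\to A_{b'}$ fixing $\widehat G$, and
* a small even $J\in A_R^{\otimes2}$,

such that $\theta$ carries $\Delta^J$ to the coproduct $\Delta'$ of $A_{b'}$.

In a marking, $\Delta^J$ is coassociative. So a marking determines an associator $\Phi$ by the equation $(\Delta,\Phi)^J=(\Delta^J,1)$.

**Step 1. A marking determines a point of $Y_b(R)$ lifting $\iota_b$.**

Let $v\in K_g$. Then $\Delta_{e,g}(v)=v\otimes1+1\otimes v$ lies in the radical of $q_e\oplus q_g$. It therefore commutes with the even element $J_{e,g}$, and so
$$\Delta'_{e,g}(\theta_gv)=\theta_ev\otimes1+1\otimes\theta_gv .$$
In the monomial basis, $\Delta'_{e,g}(x_S)=\sum_{S=S'\sqcup S''}\pm x_{S'}\otimes x_{S''}$. Thus $\theta_gv$ contains no monomial of length at least two. Since it is odd, it lies in $V_R$, and the displayed equation gives $\theta_gv=\theta_ev$.

As $K_e=V$, the map $\theta_e$ is induced by a small $\varphi\in GL(V_R)$, and
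$$\theta_g|_{K_g}=\varphi|_{K_g}.\tag{2}$$
The element $\varphi(v)=\theta_g(v)$ anticommutes with all odd elements of $\mathrm{Cl}(V_R,q'_g)$, so it lies in $\operatorname{rad}q_g'$.

Likewise $\Delta_{g,e}(v)=v\otimes1+1\otimes gv$ commutes with $J_{g,e}$. Applying $\theta$ gives $g\varphi(v)=\varphi(gv)$. So (1) holds, and we attach the point $\iota=\iota_{b'}\varphi$ to the marking.

**Step 2. Every point of $Y_b(R)$ lifting $\iota_b$ comes from a marking.**

Let $(b',\varphi)$ satisfy (1). For each $g$ choose a complement $U_g$ of $K_g$ in $V$. The form $\varphi^*q'_g$ has $K_g$ in its radical. On $(U_g)_R$ it equals $q_g(T\cdot,\cdot)$ for a small self-adjoint operator $T$.

Put $\theta_g=\varphi\circ(1_{K_g}\oplus T^{-1/2})$, using the binomial series, whose coefficients lie in $\mathbb Z[\frac12]$. This is a small isometry $(V_R,q_g)\to(V_R,q'_g)$ satisfying (2). The $\theta_g$ induce an algebra isomorphism $\theta:A_R\to A_{b'}$.

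The $(g,h)$-component of the pullback of $\Delta'$ by $\theta$ is induced by the isometry
$$i'=(\theta_g^{-1}\oplus\theta_h^{-1})\circ i\circ\theta_{gh},\qquad i(v)=(v,gv).$$
Suppose $i(v)$ lies in the radical $K_g\oplus K_h$. Then also $v\in K_{gh}$, and by (1) and (2),
$$i'(v)=(\theta_g^{-1}\varphi v,\ \theta_h^{-1}g\varphi v)=(\theta_g^{-1}\varphi v,\ \theta_h^{-1}\varphi gv)=i(v).$$
Lemma 3(b) gives a small even $J_{g,h}$ conjugating $i$ into $i'$. With $J=\sum J_{g,h}$ we obtain the required marking.

**Step 3. Every associator comes from a marking.**

We first twist $(\Delta,\Phi)$ until the associator is $1$. If the current associator is $1+\psi$, where $\psi$ has coefficients in $\mathfrak m^r$, then modulo $\mathfrak m^{r+1}$ the element $\psi$ is an even $3$-cocycle of $\Omega_1$. By Lemma 2, $H^3$ is odd, so $\psi\equiv d\eta$ with $\eta$ even. Twist by $1-\eta$ and continue.

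We obtain $J$ with $(\Delta,\Phi)^J=(\Delta^J,1)$. Thus $\Delta^J$ is coassociative. The elements of $\widehat G$ are central and even, so they are still group-like for $\Delta^J$. Hence $\Delta^J$ defines complexes $\Omega^J_\chi$ over $R$ which reduce to $\Omega_\chi$.

Next we lift $x_i$ to an odd $1$-cocycle $y_i$ of $\Omega^J_{\chi_i}$. At each order, the coboundary of an odd lift gives an odd $2$-cocycle of $\Omega_{\chi_i}$. Since $H^2$ is even, the lift can be corrected. So
$$\Delta^Jy_i=y_i\otimes1+\chi_i\otimes y_i .$$
By Nakayama's lemma, the ordered monomials $\chi y_S$ form an $R$-basis of $A_R$. In this basis $\Delta^J$ has the same structure constants as $\Delta$ has in the basis $\chi x_S$. Therefore $\Omega^J_\chi\cong\Omega_\chi\otimes R$, compatibly with parity.

The anticommutator $y_iy_j+y_jy_i$ is an even $1$-cocycle of $\Omega^J_{\chi_i\chi_j}$, because the cross terms in its coproduct cancel. Since $H^1$ is odd, it is a coboundary:
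$$y_iy_j+y_jy_i=2b'_{ij}(1-\chi_i\chi_j),\qquad b'_{ij}\in R .$$
By $(*)$ the scalars $b'_{ij}$ are unique, so they form a symmetric matrix lifting $b$. The map $x_i\mapsto y_i$ is an isomorphism from $(A_{b'},\Delta')$ to $(A_R,\Delta^J)$. Its inverse $\theta$ completes the marking.

**Step 4. Two markings give equivalent associators if and only if their points differ by a small element of $L(R)$.**

Let the markings be $(b_j,\theta_j,J_j)$ for $j=1,2$, with points $\iota_j=\iota_{b_j}\varphi_j$. Put $\Pi_j=(\Delta^{J_j},1)$. By (T1), the associators are equivalent if and only if $\Pi_2$ is a twist of $\Pi_1$. We claim that this is equivalent to
$$\operatorname{Ad}t\text{ carries }\Pi_1\text{ to }\Pi_2\text{ for some small even }t.\tag{3}$$

One direction is (T2). For the other, let $\Pi_2=\Pi_1^{1+\eta}$, where $\eta$ has coefficients in $\mathfrak m^r$. Both associators equal $1$, so $d\eta\equiv0$ modulo $\mathfrak m^{r+1}$. Since $H^2(\Omega_1)=0$, we have $\eta\equiv d\xi$ with $\xi$ even. Replacing $\Pi_1$ by its transport along $\operatorname{Ad}(1+\xi)$ increases $r$. This proves the claim.

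Suppose (3) holds. Then $f=\theta_2\circ\operatorname{Ad}t\circ\theta_1^{-1}:A_{b_1}\to A_{b_2}$ preserves products and coproducts and fixes $\widehat G$. So $f(x_i)$ is an odd $1$-cocycle of $\Omega_{\chi_i}\otimes R$. By Lemma 2, $f$ is induced by a small $\gamma\in L(R)$.

The relations and $(*)$ give $b_1=\gamma^*b_2$. Also $\operatorname{Ad}t$ is trivial on $\Lambda V_R$, so $\varphi_2=\gamma\varphi_1$. These two equations say that $\iota_2=\gamma\iota_1$.

Conversely, suppose $\iota_2=\gamma\iota_1$. Then $\gamma$ induces a Hopf superalgebra isomorphism $A_{b_1}\to A_{b_2}$. The small automorphism $\theta_2^{-1}\gamma\theta_1$ of $A_R$ carries $\Pi_1$ to $\Pi_2$. By (2) it fixes each $K_g\subset A_g$ pointwise. Lemma 3(a) now gives (3).

**Conclusion.** Steps 1–4 give the bijection in Theorem B. It is natural in $R$ because markings are compatible with base change.

Let $Y_b'\subset Y_b$ be the closed subscheme on which the average $|G|^{-1}\sum_g g\varphi g^{-1}$ is the identity. The average of $\gamma\varphi$ is $\gamma$ times the average of $\varphi$. So the action identifies $L\times Y'_b$ with the open subscheme of $Y_b$ on which the average is invertible. Therefore $R_b=\widehat{\mathcal O}_{Y'_b,\iota_b}$ has the stated properties. ∎

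To remove the $d$ extra variables we use a standard cancellation property.

**Lemma 4.** Let $S_1,S_2$ be complete Noetherian local $k$-algebras with residue field $k$. If $S_1[[s]]\cong S_2[[t]]$, then $S_1\cong S_2$.

*Proof.* Call the common ring $S$. The derivations $\partial_s$ and $\partial_t$ induce nonzero linear forms on its cotangent space. Choose $f$ in the maximal ideal on which both forms are nonzero. Then $S=S_1[[f]]=S_2[[f]]$, so $S_1\cong S/(f)\cong S_2$. ∎

## 5. An obstructed example of dimension 960

Let $k=\mathbb C$ and $G=\mathbb Z/15$, and identify $\widehat G$ with $\mathbb Z/15$. Let $x_1,\dots,x_5$ have weights $6,4,7,5,1$, so that $(*)$ holds. Set
$$b(x_1,x_2)=b(x_3,x_4)=b(x_5,x_5)=1,$$
and let all entries not determined by symmetry be zero. Then $\dim H_b=960$.

We have $K_g=\langle x_1,x_2\rangle$ for $g$ of order $5$, $K_g=\langle x_3,x_4\rangle$ for $g$ of order $3$, and $K_g=0$ for $g$ of order $15$.

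For $j\in\{1,4,5,6,7\}$, let $f_j$ be the basis vector of $V$ of weight $j$, and let $f_{-j}\in V^*$ be the dual basis vector. Put $w_i=\iota(x_i)$. The linear conditions defining $Y_b$ fix the weights occurring in $w_1,w_2$ modulo $5$, and those occurring in $w_3,w_4$ modulo $3$. So $w_5$ is arbitrary and
$$\begin{aligned}w_1&=a_1f_6+a_2f_{-4}+s_1f_1,& w_3&=a_5f_7+a_6f_{-5}+s_3f_1+cf_4,\\ w_2&=a_3f_4+a_4f_{-6}+s_2f_{-1},& w_4&=a_7f_5+a_8f_{-7}+s_4f_{-1}+c'f_{-4}.\end{aligned}$$
At $\iota_b$ all $a_i$ equal $1$, and $s_i=c=c'=0$. The equations $\omega(w_i,w_j)=0$ for $i,j\le4$ are
$$a_1a_4-a_2a_3+s_1s_2=0,\qquad a_5a_8-a_6a_7+s_3s_4+cc'=0,$$
$$a_2c=a_3c'=0,\qquad s_1s_4=s_2s_3=0 .$$
The first four equations eliminate $a_4,a_8,c,c'$. The vector $w_5$ is subject to four independent linear conditions, which leaves six parameters.

Thus $\widehat{\mathcal O}_{Y_b,\iota_b}$ is a power series ring in $12$ variables over $\mathbb C[[s_1,\dots,s_4]]/(s_1s_4,s_2s_3)$. Here $d=5$, so Theorem B and Lemma 4 give
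$$R_b\cong\mathbb C[[s_1,\dots,s_4,t_1,\dots,t_7]]/(s_1s_4,\ s_2s_3).$$
In particular $\dim H^3=11$. A first-order deformation with $s_1s_4\ne0$ does not extend to second order.

## 6. Realizing every singularity

### 6.1 A universal family of cones

Take finite-dimensional vector spaces $P$ and $Q$. For $a=0,\dots,4$, take subspaces $P_a\subset P$ and $Q_a\subset Q$, and a finite-dimensional space $N_a$. Define the scheme
$$Z=\Big\{(\mu_a,\nu_a)_a\in\prod_a(P_a\otimes N_a)\times(Q_a\otimes N_a^*):\ \sum_a\langle\mu_a,\nu_a\rangle=0\ \text{ in }P\otimes Q\Big\},\tag{4}$$
where $\langle\,,\rangle$ contracts $N_a$ with $N_a^*$. It is stable under scaling.

**Lemma 5.** A vector space $P$ of dimension $2l+1\geq3$ has subspaces $P_1,\dots,P_4$ such that $\sum_{a=1}^4P_a\otimes P_a^\perp$ is the kernel of the trace $P\otimes P^*\to k$.

*Proof.* The annihilator of this sum in $\operatorname{End}P$ consists of the endomorphisms preserving all four subspaces. We need these to be exactly the scalars.

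Write $P=k[T]_{<l}\oplus k[T]_{\le l}$. Take the two summands, the graph of the inclusion, and the graph of multiplication by $T$. An endomorphism preserving them is a pair $(f_1,f_2)$, where $f_2$ extends $f_1$ and $f_2T=Tf_1$. Then $f_2(T^j)=T^jf_2(1)$ for all $j\le l$. The case $j=l$ forces $f_2(1)$ to be constant. ∎

**Lemma 6.** For every $(X,x)$ there are a cone $Z$ as in (4) and a closed point $z\in Z$ such that $\widehat{\mathcal O}_{Z,z}$ is a power series ring over $\widehat{\mathcal O}_{X,x}$.

*Proof.* We may assume $X$ is affine. By introducing variables for monomials, and a dummy variable if necessary, present $X$ as a closed subscheme of $\mathbb A^{2l}$, $l\geq1$, defined by polynomials $f_j$ of degree at most two.

Let $P=k^{2l+1}$, with coordinates indexed from $0$. Let $F:P\times P\to k^m$ be the bilinear map whose components are the forms $y_0y'_i-y_iy'_0$, together with bilinear forms $F_j$ satisfying $F_j((1,v),(1,v))=f_j(v)$. The open part $y_0y_0'\neq0$ of the scheme $\{F(y,y')=0\}$ is isomorphic to $X\times\mathbb G_m^2$.

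Put $Q=P^*\otimes k^m$. The map $y'\mapsto F(\cdot,y')$ embeds $P$ in $Q$. Let $Q_0$ be its image, and put $P_0=P$ and $N_0=k$. For $a=1,\dots,4$, take $P_a$ from Lemma 5, and put $Q_a=P_a^\perp\otimes k^m$ and $N_a=P_a^*$.

Consider the open part of $Z$ on which $\mu_a\in\operatorname{End}P_a$ is invertible for all $a\ge1$. There we may use $\tau_a=\langle\mu_a,\nu_a\rangle\in P_a\otimes Q_a$ as a coordinate in place of $\nu_a$. The equation becomes
$$y\otimes F(\cdot,y')+\tau_1+\dots+\tau_4=0 .$$
By Lemma 5, the linear map $(\tau_a)\mapsto\sum\tau_a$ has image the kernel of the partial trace $P\otimes Q\to k^m$. The partial trace of $y\otimes F(\cdot,y')$ is $F(y,y')$.

So this open part of $Z$ is isomorphic, as a scheme, to the product of $\{F=0\}$, an affine space, and $\prod_{a\ge1} GL(P_a)$. Take $z$ in this open part, with $y_0y_0'\ne0$, lying above $x$. ∎

### 6.2 The representation

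Fix a cone $Z$. Let $G=(\mathbb Z/p)^8$. Write $\widehat G$ additively, with $\mathbb F_p$-basis $\xi,\eta,\zeta,\lambda_0,\dots,\lambda_4$. Write $M[\chi]$ for a vector space $M$ on which $G$ acts by $\chi$. Put
$$V_0=P^*[\xi]\ \oplus\ \bigoplus_aP_a^*[2\lambda_a-\xi]\ \oplus\ Q^*[\eta]\ \oplus\ \bigoplus_aQ_a^*[-2\lambda_a-\eta]\ \oplus\ \bigoplus_aN_a[\lambda_a].$$
Let $V_1$ be the sum of all characters with $\zeta$-coordinate $1$, each with the same multiplicity. Choose this multiplicity so large that $\dim V_1\ge3\dim V_0$. Set $V=V_0\oplus V_1$.

Define a linear form $\sigma$ on $\widehat G$ by $\sigma(\xi)=\sigma(\lambda_a)=1$, $\sigma(\eta)=-1$ and $\sigma(\zeta)=0$. Each weight of $V_0$ has either $\sigma=1$ and zero $\eta$-coordinate, or $\sigma=-1$ and nonzero $\eta$-coordinate. So no two weights of $V_0$ sum to zero. A sum of two weights of $V$, at least one of them from $V_1$, has $\zeta$-coordinate $1$ or $2$. Thus $(*)$ holds.

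Let $I=I'\oplus I''\subset V_0$, where
$$I'=\{(f,(f|_{P_a})_a):f\in P^*\},\qquad I''=\{(f,(f|_{Q_a})_a):f\in Q^*\}.$$
Define
$$Y_I=\{\iota\in\operatorname{Hom}(I,W):\ \iota^*\omega=0,\ \ \iota(gv)=g\iota(v)\text{ whenever }v,gv\in I\}.$$

**Lemma 7.** $Y_I$ is the product of $Z$ and an affine space. The inclusion $I\to V\subset W$ projects to the vertex $0\in Z$.

*Proof.* The subspaces $I'$ and $I''$ lie in $G$-submodules with zero intersection. So the linear conditions on $\iota|_{I'}$ and on $\iota|_{I''}$ are separate.

Let $v\in I'$ correspond to $f\in P^*$, and put $S(f)=\{a:f|_{P_a}\neq0\}$. Then $gv\in I'$ if and only if $gv=\xi(g)v$. Since $p$ is odd, this holds exactly when $\lambda_a(g)=\xi(g)$ for all $a\in S(f)$. So the linear conditions on $\iota|_{I'}$ say that, for each $f$, the vector $\iota(v)$ has weights only in
$$\xi+\operatorname{span}\{\lambda_a-\xi:\ f|_{P_a}\ne0\}.\tag{5}$$
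Similarly, for $v\in I''$ corresponding to $f\in Q^*$, the allowed weights are
$$\eta+\operatorname{span}\{-\lambda_a-\eta:\ f|_{Q_a}\ne0\}.\tag{6}$$
These conditions constrain each weight component of $\iota$ separately.

The weights in (5) have $\sigma=1$, and those in (6) have $\sigma=-1$. Since $\omega$ pairs only opposite weights, $\iota(I')$ and $\iota(I'')$ are automatically isotropic.

Suppose $\chi$ is as in (5) and $-\chi$ is as in (6). Then the $\xi$-, $\eta$- and $\zeta$-coordinates of $\chi$ vanish, and $\sigma(\chi)=1$. The only such weights of $W$ are the $\lambda_a$. We have $W_{\lambda_a}=N_a$ and $W_{-\lambda_a}=N_a^*$.

The weight $\lambda_a$ lies in (5) exactly when $f|_{P_a}\neq0$. So the $\lambda_a$-component of $\iota|_{I'}$ is an arbitrary element $\mu_a\in\operatorname{Hom}(P_a^*,N_a)=P_a\otimes N_a$. Likewise the $(-\lambda_a)$-component of $\iota|_{I''}$ is an arbitrary $\nu_a\in Q_a\otimes N_a^*$.

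The remaining condition $\omega(\iota I',\iota I'')=0$ is exactly (4). It does not involve the other weight components, which form an affine space. For the inclusion, all $\mu_a$ and $\nu_a$ vanish. ∎

**Lemma 8.** There is a symmetric form $b$ on $V$ with $b(I,V)=0$ and $K_g=I\cap g^{-1}I$ for all $g\neq e$.

*Proof.* Let $\mathcal B$ be the vector space of symmetric forms on $V/I$. The inclusion $K_g\supset I\cap g^{-1}I$ holds for every $b\in\mathcal B$. Since $G$ is finite, it suffices to prove equality for each fixed $g\ne e$ on a nonempty open subset of $\mathcal B$.

Write $V_1=V_1^g\oplus M$, where $M$ is the sum of the eigenspaces of $g$ with eigenvalue $\neq1$. On the characters occurring in $V_1$, evaluation at $g$ is either equidistributed among the $p$-th roots of unity, or constant and different from $1$. So $\dim V_1^g\le\frac13\dim V_1$, and therefore $\dim(V_0\oplus V_1^g)\le\dim M$.

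Consequently the following two conditions define a nonempty open subset of $\mathcal B$:

(i) $q_g$ has the maximal rank attained on $\mathcal B$;

(ii) the map $(V_0/I)\oplus V_1^g\to M^*$ induced by $b$ is injective.

Take $b$ in this subset, and let $0\ne v\in K_g$. For $\ell\in(V/I)^*$, replacing $b$ by $b+t\ell^2$ changes $q_g$ by $t(\ell^2-(\ell\circ g)^2)$. Let $U$ be a complement of $K_g$. The Gram determinant of the new form on $U\oplus kv$ is
$$t\,\det(q_g|_U)\,\big(\ell(v)^2-\ell(gv)^2\big)+O(t^2).$$
It vanishes identically by (i). So $\ell(v-gv)\,\ell(v+gv)=0$ for all $\ell$. It follows that $gv\equiv\epsilon v\pmod I$ for some sign $\epsilon$. Since $g$ has odd order, the $V_1$-component of $v$ lies in $V_1^g$.

Let $w\in M$ satisfy $gw=cw$. Then $0=q_g(v,w)=(1-\epsilon c)\,b(v,w)$, and $c\ne\pm1$. Hence $b(v,M)=0$. By (ii), $v\in I$, and then $gv\in I$ as well. ∎

### 6.3 Proof of Theorem A(1)

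Choose $(Z,z)$ by Lemma 6. Construct $V$ and $I$ as above, and choose $b$ by Lemma 8. Put $n=\dim V$ and $i=\dim I$, so that $i\le n/4$. By Lemma 8,
$$Y_b=\{\iota\in\operatorname{Hom}(V,W):\ \iota^*\omega=0,\ \iota|_I\in Y_I\}.$$

*The restriction map $Y_b\to Y_I$ is smooth wherever $\iota$ is injective.* To see this, extend a basis of $I$ to a basis of $V$, and choose the images of the new basis vectors one at a time. Each image must be $\omega$-orthogonal to the previous ones, which are linearly independent. So each step is an open subset of a vector bundle. The relative dimension is
$$\sum_{j=i}^{n-1}(2n-j)\ \ge\ \frac{3n}4\cdot\frac{11n}8\ \ge\ n^2\ \ge\ d .$$

*We now move from the vertex of $Z$ to the required singularity.* Let $Y^\circ\subset Y_b$ be the open subscheme of points $\iota=\iota_{b'}\varphi$ with $\varphi$ invertible and $\operatorname{rank}q'_g\ge\operatorname{rank}q_g$ for all $g$. It contains $\iota_b$.

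By Lemma 7 we get a smooth morphism $Y^\circ\to Z$ of relative dimension at least $d$. Since $b(I,V)=0$, it sends $\iota_b$ to the vertex. Its image is open, so it contains $cz$ for some $c\in k^\times$. Scaling identifies the local rings of $Z$ at $z$ and at $cz$.

Choose a $k$-point $\iota=\iota_{b'}\varphi$ of $Y^\circ$ above $cz$. Then
$$\widehat{\mathcal O}_{Y_b,\iota}\cong\widehat{\mathcal O}_{X,x}[[t_1,\dots,t_N]]\qquad\text{with }N\ge d .$$

By (1) and the rank conditions, $\operatorname{rad}q'_g=\varphi(K_g)$ for all $g$, and $g\varphi=\varphi g$ on $K_g$. Therefore $\iota'\mapsto\iota'\varphi$ is an isomorphism $Y_{b'}\to Y_b$, and it sends $\iota_{b'}$ to $\iota$. Theorem B now gives
$$R_{b'}[[t_1,\dots,t_d]]\cong\widehat{\mathcal O}_{X,x}[[t_1,\dots,t_N]].$$
By Lemma 4, $R_{b'}\cong\widehat{\mathcal O}_{X,x}[[t_1,\dots,t_{N-d}]]$. So $H=H_{b'}$ has the required properties. ∎

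## 7. Bitensor categories and the converse

A bitensor category [CY, §3] is a tensor category $\mathcal C$, with associator $\alpha$, together with

* an exact functor $D:\mathcal C\to\mathcal C\boxtimes\mathcal C$,
* a monoidal structure $\kappa$ on $D$, called the coherer, and
* a monoidal isomorphism $\beta:(D\boxtimes1)D\to(1\boxtimes D)D$ satisfying the dual pentagon.

It is biunital if it also has a compatible unit and counit.

As in [CY, Theorem 3.4], a deformation is a lift of $(\alpha,\kappa,\beta)$ satisfying the coherence axioms. Equivalences are given by transport along a small natural automorphism $F$ of $\otimes$ and a small natural automorphism $\tau$ of $D$.

Theorem A(2) follows from A(1) and the next proposition. The categories it constructs are not claimed to have an antipode.

**Proposition 9.** Let $\mathcal C=\operatorname{Rep}H$ for a finite-dimensional Hopf algebra $H$. The product tensor category $\mathcal C^+=\mathcal C\times\mathrm{Vec}$ has a biunital bitensor structure whose deformation functor is isomorphic to $\mathrm{Def}_{\mathcal C}$.

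*Proof.* Let $S=\{0,1\}$ be the multiplicative monoid, and put $\mathcal C_0=\mathcal C$ and $\mathcal C_1=\mathrm{Vec}$. Define the components $D_{s,t}:\mathcal C_{st}\to\mathcal C_s\boxtimes\mathcal C_t$ of $D$ by
$$D_{0,0}M=M\boxtimes\mathbf 1,\qquad D_{0,1}M=M\boxtimes k,\qquad D_{1,0}M=k\boxtimes M,\qquad D_{1,1}k=k\boxtimes k .$$
For a word containing $0$, every bracketing of the iterated coproduct puts $M$ in the position of the first zero and unit objects elsewhere. So $\kappa=1$, $\beta=1$ defines a bitensor structure. Its unit is $(\mathbf 1,k)$, and its counit is the projection to $\mathrm{Vec}$.

The pentagon forces a deformed associator to equal $1$ on $\mathrm{Vec}$ and on the triple $(\mathbf 1,\mathbf 1,\mathbf 1)$. Hence every deformation $\Phi$ of $\mathcal C$ gives a bitensor deformation $(\Phi,1,1)$. The forgetful map to $\mathrm{Def}_{\mathcal C}$ is therefore surjective.

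For injectivity, transport along $F$ makes two equivalent associators equal. So it suffices to show that any $(\Phi,\kappa,\beta)$ can be carried to $(\Phi,1,1)$ by some $\tau$.

Since $\operatorname{End}\mathbf 1=k$, the components $\beta(s,t,r)$ and $\tau(s,t)$ are small elements of the commutative ring $\operatorname{End}(\mathrm{Id}_{\mathcal C})_R$. The components $\kappa(s,t)$ are small elements of $\operatorname{End}(\otimes_{\mathcal C})_R$. Components indexed by a word of ones are scalars.

For such an element $z$, put $1\cdot z=z$, and let $0\cdot z$ be the scalar obtained by evaluating $z$ on unit objects. Let $\delta$ be the multiplicative bar differential of $S$ for this left action and the trivial right action. The dual pentagon reads $\delta\beta=1$, and transport along $\tau$ multiplies $\beta$ by $(\delta\tau)^{\pm1}$.

The equation $\delta\beta(s,t,r,0)=1$ says that $\beta=(\delta\tau_0)^{-1}$, where $\tau_0(s,t)=\beta(s,t,0)$. The cochain $(s,t)\mapsto s\cdot\tau_0(1,1)$ is the coboundary of a constant $1$-cochain. Dividing $\tau_0$ by it gives a cochain $\tau$ with $\tau(1,1)=1$ and the same coboundary. Transporting along $\tau^{\pm1}$, we may assume that $\beta=1$.

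The condition that $\beta=1$ be monoidal is
$$\kappa(s,t)\,\kappa(st,r)=(s\cdot\kappa(t,r))\,\kappa(s,tr).$$
The triples $(0,0,0)$, $(0,1,1)$ and $(1,1,0)$ show, in turn, that $\kappa(0,0)$, $\kappa(0,1)$ and $\kappa(1,0)$ are scalars. Thus $\kappa$ is a scalar $2$-cocycle on $S$.

Transport along a scalar cochain $\tau$ multiplies $\kappa$ by $\tau^{\pm1}$. Taking $\tau=\kappa^{\mp1}$ makes $\kappa=1$. It leaves $\beta=1$, because $\delta\tau=1$. ∎

**Proof of Theorem A(3).** Natural transformations between exact functors of finite abelian categories form finite-dimensional spaces. The coherence axioms are polynomial equations on these spaces. So the associators, or the triples $(\alpha,\kappa,\beta)$, form a $k$-scheme $X$ of finite type. The given structure is a closed point $x$ of $X$.

The functor $\mathrm{Def}_{\mathcal C}$ is the quotient of $\operatorname{Spf}\widehat{\mathcal O}_{X,x}$ by the group of small natural automorphisms $F$, or of pairs $(F,\tau)$. These automorphisms lift along every surjection of Artinian rings. Hence $\operatorname{Spf}\widehat{\mathcal O}_{X,x}\to\mathrm{Def}_{\mathcal C}$ is formally smooth, which means that $\widehat{\mathcal O}_{X,x}$ is versal. ∎
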